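# Multicolor Ramsey numbers beyond the exponent 1/2 per color

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $r(t;\ell)$ be the $\ell$-color Ramsey number of $K_t$. We prove that
$$r(t;\ell)\ge 2^{(17\ell-37)t/32-O(\ell\log t)}.$$
The coefficient $17/32=0.53125$ of $\ell t$ improves on Sawin's $0.383796$ and on Bradač's recent $1/2$. For every fixed $\ell\ge 22$, the improvement over the best previous bound is exponential in $t$.

## 1. Introduction

Let $r(t;\ell)$ be the least $N$ such that every $\ell$-coloring of the edges of $K_N$ contains a monochromatic $K_t$. We are interested in fixed $\ell$ and $t\to\infty$. Logarithms are to base 2.

### Previous results

The classical upper bound is $\ell^{\ell t}$. Balister et al. [4] improved it by a factor $e^{-\delta(\ell)t}$. For a long time the best lower bounds came from random colorings and Abbott's product construction [1], until Conlon and Ferber [7] obtained an exponential improvement. The later lower bounds for $\ell\ge3$ are as follows.

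| Source | Lower bound on $\liminf_{t\to\infty}\frac1t\log r(t;\ell)$ |
|---|---|
| Wigderson [11] | $\frac38(\ell-2)+\frac12$ |
| Sawin [10] | $0.383796(\ell-2)+\frac12$ |
| Campos–Pohoata [6]; Attwa–López Vidal–Morris [3] | $(0.383796+\varepsilon)(\ell-2)+\frac12$ for a small $\varepsilon>0$ |
| Bradač [5, Theorem 1.6] | $\frac12(\ell-2)+\frac12$ |

To our knowledge, Bradač's bound $r(t;\ell)=\Omega(2^{(\ell-1)t/2})$ is the best previously known. In the opposite regime, where $t$ is fixed and $\ell\to\infty$, OpenAI [9] recently showed that $r(3;\ell)$ is superexponential in $\ell$.

### The new result

**Theorem 1.** *For all integers $\ell\ge6$ and $t\ge8$,*
$$r(t;\ell)>(256\sqrt t)^{-\ell}\;2^{\left(\frac{\ell-2}{2}+\frac18\left\lfloor\frac{\ell-2}{4}\right\rfloor\right)t}.$$

The coefficient of $t$ in the exponent is at least $(17\ell-37)/32$, and it equals $\frac{17}{32}(\ell-2)$ when $\ell\equiv2\pmod 4$. It exceeds Bradač's $(\ell-1)/2$ exactly when $\ell\ge22$. For example, we obtain $10.625$ in place of $10.5$ for $\ell=22$, and $53.125$ in place of $50.5$ for $\ell=102$. We claim no improvement for $\ell\le21$.

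### The idea

We start from Bradač's construction [5], in the following form. Take an ordered vertex set and a matrix $M$ over $\mathbb F_2$ with zero diagonal and rank at most $t-2$. Join $u$ to a later vertex $v$ if $M(u,v)=1$. This graph is $K_t$-free. As in Alon–Rödl [2] and Wigderson [11], one overlays several such graphs and gives the uncovered edges a further color.

Our new ingredient is to use *linearly dependent* matrices together with *different vertex orders*. We partition the vertices into blocks and arrange the colors in groups of four. In each group, the sum $M_1+M_2+M_3+M_4$ depends only on the blocks of the two vertices.

* Between blocks, all four colors use the same order. If the sum equals $1$ on a pair of blocks, then the four colors cover every edge between those blocks. So the group acts as one additional color on the set of blocks.
* Inside a block the sum is zero, and with a common order the fourth color would be redundant. We therefore reverse the order inside each block for two of the four colors.

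The main estimate, Lemma 6, shows that after this reversal the four dependent matrices give the same exponent inside a block as four independent ones. Each group then contributes $17t/8$ to $\log N$, rather than $2t$. The price is one more color for uncovered edges, shared by all the groups.

Reusing colors between the blocks of a product is also a theme of [9], where it is achieved by a different mechanism. The proof below is self-contained.

## 2. The coloring

All vectors and matrices are over $\mathbb F_2$, and $[n]=\{1,\dots,n\}$. A square matrix is *hollow* if its diagonal is zero. An $n\times n$ matrix $M$ *vanishes forward* on $S\subseteq[n]$ if $M(i,j)=0$ for all $i<j$ in $S$. It *vanishes backward* on $S$ if $M(i,j)=0$ for all $i>j$ in $S$.

**Lemma 2.** *Let $M$ be a hollow matrix of rank at most $t-2$, indexed by a set with a linear order $\prec$. Then the graph with edge set $\{uv: u\prec v,\ M(u,v)=1\}$ is $K_t$-free.*

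*Proof.* A $K_t$, listed in increasing order, gives a $t\times t$ submatrix with zeros on the diagonal and ones above it. Adding the all-ones matrix gives a lower triangular matrix with ones on the diagonal, which has rank $t$. So the submatrix has rank at least $t-1$, a contradiction. ∎

The next two propositions are proved in Sections 3 and 4. The first gives the structure on the set of blocks, and the second gives the structure inside a block.

**Proposition 3.** *Let $m,e\ge1$, $s\ge0$ and $t\ge3$ be integers. There is a positive integer $n_1$ with*
$$\log n_1\ge m\left(4e-\frac{8e^2}{t}-5\right)+s\left(\frac t2-3\right)-2,$$
*and there are hollow $n_1\times n_1$ matrices $E_{g,c}$ $(g\in[m],\,c\in[4])$ of rank at most $e$ and $F_\sigma$ $(\sigma\in[s])$ of rank at most $t-2$, with the following property. There is no $t$-set on which all the sums $E_g=\sum_{c=1}^4E_{g,c}$ and all the matrices $F_\sigma$ vanish forward.*

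**Proposition 4.** *Let $m\ge1$ and $d\ge2$ be integers. There is a positive integer $n_2$ with*
$$\log n_2\ge m(2d-2\log d-22)-2,$$
*and there are hollow $n_2\times n_2$ matrices $D_{g,c}$ $(g\in[m],\,c\in[4])$ of rank at most $d$, such that:*

*(a) $D_{g,1}+D_{g,2}+D_{g,3}+D_{g,4}=0$ for every $g$;*

*(b) there is no $d$-set on which, for every $g$, the matrices $D_{g,1},D_{g,2}$ vanish forward and the matrices $D_{g,3},D_{g,4}$ vanish backward.*

**Proof of Theorem 1.** Write $\ell=4m+s+2$ with $m=\lfloor(\ell-2)/4\rfloor$. Apply the two propositions with
$$e=\lfloor t/8\rfloor,\qquad d=t-2-e.$$
The vertex set is $[n_1]\times[n_2]$, and the *blocks* are the sets $\{i\}\times[n_2]$.

Define two linear orders $\prec_+$ and $\prec_-$. In both, $(i,z)$ precedes $(j,z')$ whenever $i<j$. Inside a block, $\prec_+$ lists the vertices by increasing second coordinate, and $\prec_-$ lists them by decreasing second coordinate. Put
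$$M_{g,c}\big((i,z),(j,z')\big)=E_{g,c}(i,j)+D_{g,c}(z,z').$$
Repeating rows and columns does not change rank, so $M_{g,c}$ is hollow and has rank at most $e+d=t-2$.

Let $H_{g,c}$ be the graph of Lemma 2 for $M_{g,c}$, taken with the order $\prec_+$ if $c\in\{1,2\}$ and with $\prec_-$ if $c\in\{3,4\}$. Let $H_\sigma$ be the graph of Lemma 2 for the matrix $((i,z),(j,z'))\mapsto F_\sigma(i,j)$ and the order $\prec_+$. These $4m+s$ graphs are $K_t$-free.

Assign one color to each graph. Give every edge that lies in at least one of the graphs the color of any graph containing it. Color each remaining edge **red** if its ends lie in different blocks, and **blue** otherwise. This uses $\ell$ colors, and only red and blue remain to be checked.

*There is no red $K_t$.* Suppose the edge between $(i,z)$ and $(j,z')$ is red, where $i<j$. The vertex $(i,z)$ comes first in both orders. Hence $F_\sigma(i,j)=0$ for all $\sigma$, and
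$$E_{g,c}(i,j)+D_{g,c}(z,z')=0\qquad\text{for all }g,c.$$
Summing over $c$ and using Proposition 4(a) gives $E_g(i,j)=0$. A red $K_t$ meets $t$ different blocks. It would therefore give a $t$-set on which all $E_g$ and all $F_\sigma$ vanish forward, contrary to Proposition 3.

*There is no blue $K_t$.* A blue clique lies in a single block. Suppose the edge between $(i,z)$ and $(i,z')$ is blue, where $z<z'$. Since $E_{g,c}(i,i)=0$, the definition of the two orders gives
$$D_{g,1}(z,z')=D_{g,2}(z,z')=0,\qquad D_{g,3}(z',z)=D_{g,4}(z',z)=0$$
for every $g$. By Proposition 4(b), a blue clique has fewer than $d<t$ vertices.

Thus $r(t;\ell)>n_1n_2$. Since $t\ge8$,
$$2d+4e-\frac{8e^2}{t}=\frac{17t}{8}-4-\frac8t\left(e-\frac t8\right)^2\ge\frac{17t}{8}-5.$$
Consequently
$$\log(n_1n_2)\ge\left(\frac{17m}{8}+\frac s2\right)t-2m\log t-(32m+3s+4).$$
Finally, $\frac{17m}8+\frac s2=\frac{\ell-2}2+\frac m8$, while $2m\le\ell/2$ and $32m+3s+4\le8\ell$. This gives the theorem. ∎

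## 3. Constructing the matrices

We need two probability estimates. The first is essentially the estimate underlying Bradač's bound [5].

**Lemma 5.** *Let $p_1,q_1,\dots,p_t,q_t$ be independent uniform vectors in $\mathbb F_2^h$. Then*
$$\mathbb P(p_i\cdot q_j=0\text{ for all }i\le j)\le2^{\,t-ht+h^2/2}.$$

*Proof.* Let $\rho_j=\dim\operatorname{span}(p_1,\dots,p_j)$, with $\rho_0=0$. Fix the set $T=\{j:\rho_j>\rho_{j-1}\}$. There are at most $2^t$ choices, and $T$ determines all the $\rho_j$.

Reveal the pairs $(p_j,q_j)$ in order. The probability that $q_j$ is orthogonal to $p_1,\dots,p_j$ is $2^{-\rho_j}$. If $j\notin T$, then $p_j$ must also lie in the previous span, which has probability $2^{\rho_j-h}$. So a step $j\notin T$ contributes a factor $2^{-h}$, and a step $j\in T$ contributes at most $2^{-h}2^{h-\rho_j}$. The values $\rho_j$ with $j\in T$ are distinct elements of $[h]$, so $\sum_{j\in T}(h-\rho_j)\le h^2/2$. ∎

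The second estimate is the core of the argument. It is proved in Section 4.

**Lemma 6.** *Let $X_1,X_2,Y_3,Y_4$ be uniform $d\times d$ matrices and let $G$ be a uniform $2d\times2d$ matrix, all independent. Define $d\times d$ matrices $X_3,X_4,Y_1,Y_2$ by*
$$(X_3\,|\,X_4)=(X_1\,|\,X_2)\,G,\qquad (Y_1\,|\,Y_2)=(Y_3\,|\,Y_4)\,G^{\mathsf T},$$
*and put $W_c=X_cY_c^{\mathsf T}$. The probability that $W_1,W_2$ are strictly lower triangular and $W_3,W_4$ are strictly upper triangular is at most*
$$(2^{18}d^2)^d\,2^{-2d^2}.$$

Both propositions follow from these lemmas by deletion, which we use in the following form.

**Deletion.** Suppose that, for each $N$, a random experiment declares some elements of $[N]$ *good* and some $k$-subsets of $[N]$ *bad*. Suppose each element is good with probability at least $\pi$, and each $k$-set is bad with probability at most $\theta^k$. Take $N=\lfloor1/\theta\rfloor$. The expected number of good elements minus the number of bad sets is at least $\pi N-1\ge\pi/\theta-2$. Deleting one element from each bad set, we find in some outcome at least $\pi/\theta-2$ good elements that contain no bad set.

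In both propositions, $1\times1$ zero matrices satisfy all requirements other than the size bound. So we may always obtain matrices of order at least
$$\max\{1,\ \pi/\theta-2\}\ge\frac{\pi}{4\theta}.\tag{1}$$

**Proof of Proposition 3.** For each $i\in[N]$, choose independent uniform vectors $p_{g,c}(i),q_{g,c}(i)\in\mathbb F_2^e$ and $p_\sigma(i),q_\sigma(i)\in\mathbb F_2^{t-2}$. Set
$$E_{g,c}(i,j)=p_{g,c}(i)\cdot q_{g,c}(j),\qquad F_\sigma(i,j)=p_\sigma(i)\cdot q_\sigma(j).$$
These matrices satisfy the rank bounds. Call $i$ good if all of them have $(i,i)$ entry zero. This has probability at least $\pi=2^{-4m-s}$.

Call a $t$-set $S$ bad if $E_g(i,j)=F_\sigma(i,j)=0$ for all $g,\sigma$ and all $i\le j$ in $S$. The entries of $E_g$ are inner products of concatenated vectors, which are independent and uniform in $\mathbb F_2^{4e}$. By Lemma 5 with $h=4e$ and with $h=t-2$, and by independence, $S$ is bad with probability at most $\theta^t$, where
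$$\log(1/\theta)=m\left(4e-\frac{8e^2}{t}-1\right)+s\left(\frac t2-\frac2t-1\right).$$
Restrict the matrices to a set of good elements containing no bad set. The restrictions are hollow and have the required property, and (1) gives the bound on $n_1$. ∎

**Proof of Proposition 4.** Perform the following experiment independently for each $g\in[m]$. Choose a uniform $2d\times2d$ matrix $G$. For each $z\in[N]$, choose independent uniform row vectors $x_1(z),x_2(z),y_3(z),y_4(z)\in\mathbb F_2^d$, and define
$$(x_3(z),x_4(z))=(x_1(z),x_2(z))\,G,\qquad(y_1(z),y_2(z))=(y_3(z),y_4(z))\,G^{\mathsf T}.$$
Set $D_{g,c}(z,z')=x_c(z)\cdot y_c(z')$. This matrix has rank at most $d$. The $(z,z')$ entries of $D_{g,1}+D_{g,2}$ and of $D_{g,3}+D_{g,4}$ both equal
$$(x_1(z),x_2(z))\,G\,(y_3(z'),y_4(z'))^{\mathsf T},$$
so (a) holds.

Call $z$ good if $D_{g,c}(z,z)=0$ for all $g,c$. For each $g$, once $G,x_1(z),x_2(z)$ are fixed, these are four homogeneous linear conditions on $(y_3(z),y_4(z))$. So $z$ is good with probability at least $\pi=2^{-4m}$.

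Call a $d$-set $S$ bad if, for every $g$, the restrictions of $D_{g,1},D_{g,2}$ to $S\times S$ are strictly lower triangular and those of $D_{g,3},D_{g,4}$ are strictly upper triangular. Apply Lemma 6 to the matrices $X_c,Y_c$ whose rows are the vectors $x_c(z),y_c(z)$ for $z\in S$, in increasing order. By independence over $g$, the set $S$ is bad with probability at most $\theta^d$, where
$$\log(1/\theta)=m(2d-2\log d-18).$$
Restrict the matrices to a set of good elements containing no bad set. The restrictions are hollow and satisfy (a) and (b), and (1) gives the bound on $n_2$. ∎

## 4. Proof of Lemma 6

We will sum over the column space $A$ of $(X_1\,|\,X_2)$ and the column space $B$ of $(Y_3\,|\,Y_4)$. Both are subspaces of $\mathbb F_2^d$. Section 4.1 counts such pairs of subspaces, and Section 4.2 bounds the contribution of each pair.

### 4.1. Counting subspaces

We use minimal-span bases, a standard tool in the trellis theory of linear codes (see [8]). We prove the facts that we need.

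For a nonzero $v\in\mathbb F_2^d$, let $v^-$ and $v^+$ be the positions of its first and last nonzero coordinates. For every subspace $A\subseteq\mathbb F_2^d$, fix a basis $\alpha_1,\dots,\alpha_a$ that minimizes
$$\lambda(A)=\sum_{p=1}^a(\alpha_p^+-\alpha_p^-).$$
The positions $\alpha_p^-$ are distinct. Indeed, suppose $p\ne p'$, $\alpha_p^-=\alpha_{p'}^-$ and $\alpha_p^+\ge\alpha_{p'}^+$. Then replacing $\alpha_p$ by $\alpha_p+\alpha_{p'}$ would decrease the sum. By symmetry, the positions $\alpha_p^+$ are also distinct.

The *profile* of $A$ is the set of intervals $[\alpha_p^-,\alpha_p^+]$. It determines $\dim A$ and $\lambda(A)$. Each position is the left end of at most one interval, and at most $2^{j-i}$ vectors $v$ have $(v^-,v^+)=(i,j)$. Therefore:

**(P)** There are at most $(d+1)^d$ profiles, and at most $2^{\lambda(A)}$ subspaces have the same profile as $A$.

Now let $A,B$ be subspaces with chosen bases $\alpha_1,\dots,\alpha_a$ and $\beta_1,\dots,\beta_b$. Define
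$$L=\{(p,q):\alpha_p^->\beta_q^+\},\qquad R=\{(p,q):\alpha_p^+<\beta_q^-\},\qquad\omega=ab-|L|-|R|.$$
Thus $\omega$ is the number of pairs $(p,q)$ whose intervals intersect.

**Lemma 7.** $\lambda(A)+\lambda(B)\le\omega+2(d-a)(d-b)$.

*Proof.* The number $\lambda(A)$ counts pairs $(p,j)$ with $\alpha_p^-<j\le\alpha_p^+$. For a fixed $j\in[d]$, the number of such $p$ is
$$\#\{p:\alpha_p^-<j\}-\#\{p:\alpha_p^+<j\}\le(j-1)-\big(j-1-(d-a)\big)=d-a.$$
Here we used that the $\alpha_p^-$ are distinct, and that only $d-a$ positions are not of the form $\alpha_p^+$.

Exactly $d-b$ positions $j$ are not of the form $\beta_q^-$, and they contribute at most $(d-a)(d-b)$ pairs in total. Hence
$$\lambda(A)\le\#\{(p,q):\alpha_p^-<\beta_q^-\le\alpha_p^+\}+(d-a)(d-b).$$
Symmetrically,
$$\lambda(B)\le\#\{(p,q):\beta_q^-<\alpha_p^-\le\beta_q^+\}+(d-a)(d-b).$$
The two sets of pairs on the right are disjoint, and every pair in either set has intersecting intervals. Adding the inequalities proves the lemma. ∎

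### 4.2. The probability of two equal triangular products

Keep $A$ and $B$ fixed. Let $P,P',Q,Q'$ be random $d\times d$ matrices whose columns are all independent. The columns of $P,P'$ are uniform in $A$, and those of $Q,Q'$ are uniform in $B$.

Let $Z_-(A,B)$ be the probability that $PQ^{\mathsf T}=P'Q'^{\mathsf T}$ and that this matrix is strictly lower triangular. Define $Z_+(A,B)$ in the same way with "upper" in place of "lower".

**Lemma 8.** *With $K=16(d+1)^2\,3^d$, we have*
$$Z_-(A,B)\le K\,2^{|L|-2ab},\qquad Z_+(A,B)\le K\,2^{|R|-2ab}.$$

*Proof.* The second bound follows from the first by transposing and exchanging $A$ with $B$. We prove the first.

Write the columns of $P$ and $Q$ in the chosen bases. This gives
$$PQ^{\mathsf T}=\sum_{p,q}\Lambda_{pq}\,\alpha_p\beta_q^{\mathsf T},\qquad\Lambda=UV^{\mathsf T},\tag{2}$$
where $U$ and $V$ are independent uniform matrices of sizes $a\times d$ and $b\times d$. The matrices $\alpha_p\beta_q^{\mathsf T}$ are linearly independent, so $PQ^{\mathsf T}$ determines $\Lambda$.

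*Step 1: the sum in (2) is strictly lower triangular if and only if $\Lambda$ is supported on $L$.*

If $(p,q)\in L$, then $\alpha_p\beta_q^{\mathsf T}$ is strictly lower triangular. Conversely, suppose $\Lambda$ is not supported on $L$. Among the pairs with $\Lambda_{pq}=1$, choose one that maximizes $\beta_q^+-\alpha_p^-$. Put $i=\alpha_p^-$ and $j=\beta_q^+$, so that $i\le j$.

Any pair $(p',q')$ contributing to the $(i,j)$ entry of the sum has $\alpha_{p'}^-\le i$ and $\beta_{q'}^+\ge j$. By maximality both are equalities, and so $(p',q')=(p,q)$. The $(i,j)$ entry is therefore $1$, and the sum is not strictly lower triangular.

Let $\mathcal L$ be the space of $a\times b$ matrices supported on $L$, and let $\mu(\Lambda)=\mathbb P(UV^{\mathsf T}=\Lambda)$. By Step 1,
$$Z_-(A,B)=\sum_{\Lambda\in\mathcal L}\mu(\Lambda)^2.\tag{3}$$

*Step 2: a pointwise bound on $\mu$.*

Put $k=a+b-d$ and $\zeta(\Lambda)=\max\{0,\,k-\operatorname{rank}\Lambda\}$. We claim that
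$$\mu(\Lambda)\le4(d+1)\,2^{-ab+\zeta(\Lambda)^2/4}.\tag{4}$$

Let $\rho=\operatorname{rank}\Lambda$. If $UV^{\mathsf T}=\Lambda$, then the left kernel of $U$ is contained in the left kernel of $\Lambda$, which has dimension $a-\rho$. The latter has at most $4\cdot2^{\kappa(a-\rho-\kappa)}$ subspaces of dimension $\kappa$, since $\prod_{i\ge1}(1-2^{-i})^{-1}<4$. Each of them is the left kernel of $U$ with probability at most $2^{-\kappa d}$.

Given such a $U$, the $b$ columns of $UV^{\mathsf T}$ are independent and uniform in a space of dimension $a-\kappa$. Hence
$$\mu(\Lambda)\le4\sum_{\kappa=0}^{a-\rho}2^{\kappa(a-\rho-\kappa)-\kappa d-(a-\kappa)b}=4\cdot2^{-ab}\sum_{\kappa=0}^{a-\rho}2^{\kappa(k-\rho-\kappa)}.$$
For $\kappa\ge0$ we have $\kappa(k-\rho-\kappa)\le\zeta(\Lambda)^2/4$, which proves (4).

*Step 3: averaging over $\mathcal L$.*

We claim that, for uniform $\Lambda\in\mathcal L$,
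$$\mathbb E\,2^{\zeta(\Lambda)^2/2}\le3^d.\tag{5}$$
If $k\le0$, then $\zeta=0$ and there is nothing to prove. Otherwise, the subsets $\{\alpha_p^-\}$ and $\{\beta_q^+\}$ of $[d]$ have sizes $a$ and $b$, so they share $k$ positions $i_1<\dots<i_k$. The corresponding rows and columns of $\Lambda$, taken in this order, form a uniformly random strictly lower triangular $k\times k$ matrix $T$. Moreover, $\zeta(\Lambda)\le k-\operatorname{rank}T$.

Call a row of $T$ *redundant* if it lies in the span of the earlier rows. There are exactly $k-\operatorname{rank}T$ redundant rows. Row $i$ is uniform in an $(i-1)$-dimensional space that contains all the earlier rows. So if $j$ earlier rows are redundant, row $i$ is redundant with conditional probability $2^{-j}$.

It follows that a given set of $w$ rows is exactly the set of redundant rows with probability at most $2^{-w(w-1)/2}$. Therefore
$$\mathbb E\,2^{\zeta(\Lambda)^2/2}\le\sum_{w=0}^k\binom kw2^{w^2/2-w(w-1)/2}=(1+\sqrt2)^k\le3^d.$$

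Since $|\mathcal L|=2^{|L|}$, combining (3), (4) and (5) proves the lemma. ∎

### 4.3. Completing the proof

Write $X=(X_1\,|\,X_2)$ and $Y=(Y_3\,|\,Y_4)$. By the definitions,
$$W_1+W_2=XGY^{\mathsf T}=W_3+W_4.$$
On the event in Lemma 6, this matrix is both strictly lower and strictly upper triangular, so it is zero. The event therefore implies that
$$W_1=W_2\text{ is strictly lower triangular and }W_3=W_4\text{ is strictly upper triangular.}\tag{6}$$

Fix subspaces $A,B\subseteq\mathbb F_2^d$ of dimensions $a,b$. Let $\Pi(A,B)$ be the probability that (6) holds, that $X$ has column space $A$, and that $Y$ has column space $B$. We bound $\Pi(A,B)$ by counting the possible values of the tuple $(X_c,Y_c)_{c\in[4]}$ and bounding the probability of each value.

*The number of values.* The columns of $XG$ lie in $A$, and the columns of $YG^{\mathsf T}$ lie in $B$. So all four matrices $X_c$ have their columns in $A$, and all four matrices $Y_c$ have their columns in $B$. There are $2^{4d(a+b)}$ tuples with this property. The two conditions in (6) involve disjoint sets of matrices, so exactly
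$$2^{4d(a+b)}\,Z_-(A,B)\,Z_+(A,B)$$
of these tuples satisfy (6).

*The probability of each value.* The pair $(X,Y)$ takes any given value with probability $2^{-4d^2}$. Fix $X$ and $Y$ of ranks $a$ and $b$, and consider the linear map $G\mapsto(XG,YG^{\mathsf T})$. Its kernel consists of the matrices whose columns lie in $\ker X$ and whose rows lie in $\ker Y$. This kernel has dimension $(2d-a)(2d-b)$, so the map has rank $2d(a+b)-ab$. Hence each value of the tuple with $\operatorname{rank}X=a$ and $\operatorname{rank}Y=b$ has probability at most
$$2^{-4d^2-2d(a+b)+ab}.$$

Multiply these two quantities. Using Lemma 8, the identity $|L|+|R|=ab-\omega$, and then Lemma 7, we obtain
$$\begin{aligned}
\Pi(A,B)&\le2^{-4d^2+2d(a+b)+ab}\,Z_-(A,B)\,Z_+(A,B)\\
&\le K^2\,2^{-4d^2+2d(a+b)-2ab-\omega}\\
&=K^2\,2^{-2d^2}\,2^{-2(d-a)(d-b)-\omega}\\
&\le K^2\,2^{-2d^2}\,2^{-\lambda(A)}\,2^{-\lambda(B)}.
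\end{aligned}$$

By (P), we have $\sum_A2^{-\lambda(A)}\le(d+1)^d$, where the sum is over all subspaces of $\mathbb F_2^d$. Summing over $A$ and $B$, the probability in Lemma 6 is at most
$$256\,(d+1)^4\,9^d\,(d+1)^{2d}\,2^{-2d^2}.$$
Since $d+1\le2^d$ and $d+1\le2d$, this is at most
$$(256\cdot16\cdot9\cdot4d^2)^d\,2^{-2d^2}\le(2^{18}d^2)^d\,2^{-2d^2}.$$
This proves Lemma 6 and completes the proof of Theorem 1. ∎

## 5. A remark on sharpness

The main term $2dm$ in Proposition 4 is best possible. Given any matrices as in that proposition, fix $g$ and factor $D_{g,c}(z,z')=x_c(z)\cdot y_c(z')$ with vectors in $\mathbb F_2^d$. By (a), the concatenated vectors $x(z)$ and the concatenated vectors $y(z')$ span mutually orthogonal subspaces of $\mathbb F_2^{4d}$. So one of the maps $x,y$ takes at most $2^{2d}$ values.

On a set where that map is constant, all four matrices $D_{g,c}$ vanish, because they are hollow. Applying this to every $g$ and using (b) gives $n_2\le(d-1)2^{2dm}$. Thus the constant $17/32$ cannot be increased by improving the size bound in Proposition 4 alone.
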